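\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\rr}{\mathrm{r}}

\begin{document}

\title[Duality for $C^*$-operator systems]{A direct proof of crossed product duality for $C^*$-operator systems and bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

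\begin{abstract}
We give a short proof of the Imai--Takai and Katayama duality theorems of Amini, Echterhoff and Nikpey for $C^*$-operator systems and $C^*$-operator bimodules. Both theorems are read off from Fell's absorption unitary, applied to one operator space at a time. No duality theorem for $C^*$-algebras is used, and one computation covers universal and reduced crossed products. The proof also determines exactly when Katayama duality holds. Two examples show that its original formulation needs correction; the first contains a degenerate coaction of a discrete group on $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Imai--Takai \cite{IT} and Katayama \cite{Kat} recover a $C^*$-algebra, up to tensoring with $\K=\K(L^2(G))$, from its crossed product by an action or a coaction of a locally compact group $G$. Amini, Echterhoff and Nikpey \cite{AEN} extended them to $C^*$-operator systems $(A,X)$ and $C^*$-operator bimodules $(A,V,B)$. These classes contain all operator systems and all operator spaces, respectively.

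The proof in \cite{AEN}, the only one known to us in this generality, is a reduction to $C^*$-algebras. It develops multiplier systems, lifts coactions to the universal $C^*$-hull, identifies the hulls of both kinds of crossed product through their universal properties, and then quotes the duality theorems for full crossed products of Raeburn \cite{Rae} and Nilsen \cite{Nil}. Bimodules require a further reduction through Paulsen systems.

All of these steps can be omitted. An action is implemented by a unitary representation $u$ on any Hilbert space which carries one of its crossed products, be it universal or reduced. Fell's unitary $(U\xi)(t)=u_t\xi(t)$ then conjugates the double crossed product onto $X\otimes\K$. For a coaction, the same unitary with $u=\lambda$ gives the one norm estimate that is needed. Neither computation multiplies two elements of $X$, so both apply as they stand to each of the spaces $A$, $X$, $V$ and $B$.

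The ingredients are classical. For reduced crossed products of $C^*$-algebras, spatial arguments of this kind go back to \cite{IT,Lan,Kat}, and our calculus of closed spans is that of Baaj and Skandalis \cite{BS}. According to \cite{AEN}, a preprint of C.-K.~Ng, which we have not seen, treats spatially defined crossed products of operator spaces. Spatial duality theorems for Fubini and weak$^*$ crossed products are found in \cite{Ham,And,CDK}; see also \cite{Kus} for Hilbert modules and \cite{KR} for abelian groups acting on operator algebras. Our point is that the spatial method alone gives the duality theorems of \cite{AEN}, including their assertions about universal and exotic crossed products.

After the preliminaries in Section~\ref{sec-prel}, we construct the crossed products and the dual (co)actions in Sections~\ref{sec-act} and~\ref{sec-coact}. In Section~\ref{sec-dual} we prove, for $\E=(A,X)$ and $\E=(A,V,B)$ at once, that
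\[
\E\rtimes^{\uu}G\rtimes\widehat G\cong\E\otimes\K\cong\E\rtimes^{\rr}G\rtimes\widehat G
\qquad\text{and}\qquad
\E\rtimes\widehat G\rtimes^{\mu}G\cong\E\otimes\K
\]
for actions and non-degenerate coactions, respectively, where $\mu$ lies between the universal and the reduced norm. These are Theorems 9.2, 9.3, 12.8 and 12.9 of \cite{AEN}.

The Imai--Takai theorem, and the Katayama theorem for amenable groups, are obtained exactly as stated in \cite{AEN}. For non-amenable groups our Katayama theorem differs from the printed one in two places, where the latter is false. First, the coaction has to be non-degenerate on every component of $\E$. Second, the canonical morphism from the \emph{universal} double crossed product to $\E\otimes\K$ has dense range but need not be onto. Section~\ref{sec-nondeg}, which is not used in the proofs of the duality theorems, shows that both changes are forced. In particular, we obtain the Katayama isomorphism for every coaction for which it holds.

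\section{Preliminaries}\label{sec-prel}

We write $[S]$ for the closed linear span of $S$ and $\otimes$ for the spatial tensor product, and we use leg notation such as $T_{13}$. A \emph{slice} of $T$ is an operator $(\id\otimes\omega)(T)$ with $\omega=\langle\,\cdot\,\xi,\eta\rangle$. For a unitary representation $u$ of $G$ put $u(h)=\int h(s)u_s\,ds$. We fix a unitary representation $w$ which contains the trivial representation $1_G$ and is faithful on $C^*(G)$, and identify $C^*(G)$ with $[w(C_c(G))]$.

On $L^2(G)$ let $\lambda_s\xi(t)=\xi(s^{-1}t)$ and $\rho_s\xi(t)=\Delta(s)^{1/2}\xi(ts)$, and let $C_0(G)$ act by multiplication. For $h,\varphi\in C_c(G)$ the operators $\lambda(h)\varphi$ and $\varphi\rho(h)$ have the kernels $h(tr^{-1})\Delta(r)^{-1}\varphi(r)$ and $\varphi(t)h(t^{-1}r)\Delta(t^{-1}r)^{1/2}$. Either family is total in $L^2(G\times G)$, so
\begin{equation}\label{eq-K}
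[\lambda(C_c(G))\,C_0(G)]=\K=[C_0(G)\,\rho(C_c(G))].
\end{equation}
\emph{Fell's unitary} $U=U_u$ of a representation $u$ on $H$ acts on $H\otimes L^2(G)=L^2(G,H)$ by $(U\xi)(t)=u_t\xi(t)$. Evaluating at $t$ shows that
\begin{equation}\label{eq-Fell}
\begin{gathered}
U^*(u_s\otimes\lambda_s)U=1\otimes\lambda_s,\qquad
U^*(1\otimes\rho_s)U=u_s\otimes\rho_s,\\
U^*(1\otimes\varphi)U=1\otimes\varphi,
\end{gathered}
\end{equation}
and that $U^*(x\otimes1)U$ is multiplication by $t\mapsto u_t^*xu_t$.

\begin{definition}[\cite{AEN}]
A \emph{$C^*$-operator system} $(A,X)$ consists of a non-degenerate $C^*$-algebra $A\subseteq\B(H)$ and a closed self-adjoint subspace $X\supseteq A$ with $[AX]=X$. A \emph{$C^*$-operator bimodule} $(A,V,B)$ consists of non-degenerate $C^*$-algebras $A\subseteq\B(H_1)$, $B\subseteq\B(H_2)$ and a closed subspace $V\subseteq\B(H_2,H_1)$ with $[AV]=V=[VB]$. We place these three spaces in $\B(H)$, where $H=H_1\oplus H_2$.

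Either object is called a \emph{system} and denoted by $\E$. The letter $E$ stands for any one of its \emph{components} $A,X$ or $A,V,B$. A \emph{morphism} consists of complete contractions between corresponding components which preserve the operations: the $*$-algebra structures, the module actions and, for $(A,X)$, the inclusion and the involution. A \emph{representation} is a morphism into $(\B(L),\B(L))$, respectively $(\B(L_1),\B(L_2,L_1),\B(L_2))$.
\end{definition}

\begin{remark}\label{rem-basic}
{\bf (a)} Morphisms $\pi$ of $(A,X)$ are also required to be completely positive in \cite{AEN}. This is automatic. We may assume that $\pi|_A$ is non-degenerate. For positive contractions $x\in X$ and $e\in A$ we have $\pi(e)(1-\pi(x))\pi(e)=\pi(e^2-exe)\le1$, and letting $e$ run through an approximate unit gives $\pi(x)\geq0$. The same applies to matrices. Thus a morphism which is completely isometric and onto in each component is an isomorphism.

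{\bf (b)} Let $D$ be a non-degenerate $C^*$-algebra of operators, let $T(1\otimes D)\subseteq E\otimes D$, and let $\pi$ be a complete isometry on $E$. Along an approximate unit $(d_i)$ of $D$, the operators $(\pi\otimes\id)(T(1\otimes d_i))$ converge strongly to an operator $T'$ with $\|T'\|=\|T\|$ and $T'(1\otimes d)=(\pi\otimes\id)(T(1\otimes d))$. For this reason the spatial constructions below do not depend on the Hilbert space on which $\E$ is realized.
\end{remark}

The \emph{universal hull} $C_u^*(\E)$, which is needed to define the universal crossed product, is the Hausdorff completion of the free $*$-algebra on the elements of $\E$ for the supremum of the $C^*$-seminorms given by representations. Since the identity is a representation, the hull contains $\E$ completely isometrically. By construction, representations and automorphisms of $\E$ extend uniquely to it.

\section{Crossed products by group actions}\label{sec-act}

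Let $\alpha$ be a strongly continuous action of $G$ on $\E$. A \emph{covariant pair} $(\pi,u)$ consists of a representation $\pi$ of $\E$ and a unitary representation $u$ with $\pi\circ\alpha_s=\Ad u_s\circ\pi$. Its integrated form $\pi\rtimes u(f)=\int\pi(f(s))u_s\,ds$, for $f\in C_c(G,E)$, preserves convolution and involution, and the closure of its range is $[\pi(E)u(C_c(G))]$.

The \emph{universal pair} is obtained from a faithful non-degenerate representation of the full crossed product $C_u^*(\E)\rtimes G$. The \emph{regular pair} is $(\tilde\alpha,1\otimes\lambda)$, where $\tilde\alpha(x)$ is multiplication by $t\mapsto\alpha_{t^{-1}}(x)$ on $L^2(G,H)$. In both cases $\pi$ is completely isometric.

\begin{definition}[\cite{AEN}]
The crossed products $\E\rtimes^{\uu}G$ and $\E\rtimes^{\rr}G$ are the systems with components $[\pi(E)u(C_c(G))]$, where $(\pi,u)$ is the universal and the regular pair, respectively. We write $\|f\|_{\uu}$ and $\|f\|_{\rr}$ for the corresponding norms of a matrix $f$ over $C_c(G,E)$.
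\end{definition}

Every covariant pair extends to the hull, so
\begin{equation}\label{eq-u}
\|\pi\rtimes u(f)\|\le\|f\|_{\uu}.
\end{equation}
If $\alpha=\Ad u$ for a representation $u$ on $H$, then $U_u^*(x\otimes1)U_u=\tilde\alpha(x)$, and \eqref{eq-Fell} gives
\begin{equation}\label{eq-r}
\|f\|_{\rr}=\Big\|\int f(s)u_s\otimes\lambda_s\,ds\Big\|.
\end{equation}

\begin{lemma}\label{lem-act}
We have $[\tilde\alpha(E)(1\otimes\K)]=E\otimes\K$.
\end{lemma}

\begin{proof}
The map $F\mapsto(t\mapsto\alpha_{t^{-1}}(F(t)))$ is a bijective isometry of $C_0(G,E)=E\otimes C_0(G)$. Hence $[\tilde\alpha(E)(1\otimes C_0(G))]=E\otimes C_0(G)$. Now multiply by $1\otimes\K$.
\end{proof}

In particular, Remark~\ref{rem-basic}(b) applies to the reduced norm.

\section{Crossed products by coactions}\label{sec-coact}

Let $\delta_G:C^*(G)\to M(C^*(G)\otimes C^*(G))$ be the integrated form of $w\otimes w$.

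\begin{definition}\label{def-coact}
A \emph{coaction} on $\E$ consists of injective complete contractions $\delta:E\to M(\B(H)\otimes C^*(G))$ which preserve the operations, are coactions in the usual sense on the $C^*$-algebras $A$ (and $B$), and satisfy the following for $x\in E$ and $z\in C^*(G)$:
\begin{enumerate}
\item[(C1)] $\delta(x)(1\otimes z)$ and $(1\otimes z)\delta(x)$ lie in $E\otimes C^*(G)$;
\item[(C2)] $(\delta\otimes\id)\big(\delta(x)(1\otimes z)\big)=(\id\otimes\delta_G)(\delta(x))\,(1\otimes1\otimes z)$.
\end{enumerate}
It is \emph{non-degenerate} if $[\delta(E)(1\otimes C^*(G))]=E\otimes C^*(G)$ for every component~$E$.
\end{definition}

These are the coactions of \cite[Definitions 8.1 and 12.1]{AEN}, written without multiplier systems.\footnote{Injectivity on $V$ is not listed in \cite[Definition 12.1]{AEN}, but is implicit in the correspondence with Definition 8.1 asserted there. The proof of Theorem~\ref{thm-Kat} does not use it.} Indeed, factoring $x$ through the module actions shows that (C1) amounts to $\delta(x)$ being a multiplier in their sense, and (C2) is the coaction identity multiplied by $1\otimes1\otimes z$.

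For a unitary representation $u$ put $\delta^u=(\id\otimes u)\circ\delta$, and let $\Lambda=\delta^\lambda$. If $T$ intertwines $u$ and $v$, then $1\otimes T$ intertwines $\delta^u(x)$ and $\delta^v(x)$. The compact operators on the space of $v$ are densely spanned by the products $v(z)k'$ with $k'$ compact. So for compact $k$, (C1) shows that $\delta^v(x)(1\otimes k)\in E\otimes\K(H_v)$, and applying $\id\otimes u\otimes v$ to (C2) gives
\begin{equation}\label{eq-co}
(\delta^u\otimes\id)\big(\delta^v(x)(1\otimes k)\big)=\delta^{u\otimes v}(x)\,k_3 .
\end{equation}
The same holds with $k$ on the left, as one sees after multiplying on the right by a second compact operator. For $v=\lambda$ and $U=U_u$, \eqref{eq-Fell} turns \eqref{eq-co} into
\begin{equation}\label{eq-key}
(\delta^u\otimes\id)\big(\Lambda(x)(1\otimes k)\big)=U_{23}\,\Lambda(x)_{13}\,U_{23}^*\,k_3 .
\end{equation}
The next lemma is proved by the usual slicing argument, cf.\ \cite[Proposition A.36]{EKQR}.

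\begin{lemma}\label{lem-comm}
We have $[\Lambda(E)(1\otimes C_0(G))]=[(1\otimes C_0(G))\Lambda(E)]$.
\end{lemma}

\begin{proof}
Let $W$ be $U_\lambda$ with its legs exchanged, so that $W(\lambda_s\otimes1)W^*=\lambda_s\otimes\lambda_s$. The slices of $W$ are the functions $s\mapsto\langle\lambda_s\xi,\eta\rangle$. They are total in $C_0(G)$, and so are the slices of $W^*$. By \eqref{eq-co}, $W_{23}\Lambda(x)_{12}W_{23}^*k_3$ lies in $[\Lambda(E)]\otimes\K$ for $k\in\K$. Multiplying on the left by $W_{23}^*$ and slicing the last leg gives the inclusion $\subseteq$. The version of \eqref{eq-co} with $k$ on the left gives $\supseteq$ in the same way.
\end{proof}

\begin{definition}[\cite{AEN}]
The crossed product $\E\rtimes\widehat G$ has the components $E\rtimes\widehat G=[\Lambda(E)(1\otimes C_0(G))]$. The \emph{dual action} is $\widehat\delta_s=\Ad(1\otimes\rho_s)$.
\end{definition}

This is a system by Lemma~\ref{lem-comm}. Moreover, $\widehat\delta$ is a strongly continuous action on it, because $\Ad(1\otimes\rho_s)$ fixes $\Lambda(x)$ and acts on $C_0(G)$ by right translation.

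\begin{example}\label{ex-dual}
Let $(\pi,u)$ be the universal or the regular pair of an action $\alpha$. The \emph{dual coaction} on the corresponding crossed product is
\[
\widehat\alpha\big(\pi\rtimes u(f)\big)=\int\pi(f(s))u_s\otimes w_s\,ds .
\]
It preserves the operations, being the integrated form of $(\pi\otimes1,u\otimes w)$. It is completely isometric: for the universal pair by \eqref{eq-u} and because $w$ contains $1_G$; for the regular pair because $U_w$, with its legs exchanged, intertwines $\lambda\otimes1$ with $\lambda\otimes w$ and commutes with $\tilde\alpha(x)\otimes1$.

For $z\in C^*(G)$, each of the functions $s\mapsto w_sz$, $zw_s$, $w_s^*z$ is a uniform limit on the support of $f$ of finite sums $\sum h_i(s)z_i$ with $h_i\in C_c(G)$ and $z_i\in C^*(G)$. The first two approximations give (C1) and show that both sides of (C2) equal $\int\pi(f(s))u_s\otimes w_s\otimes w_sz\,ds$. The third shows that $\pi\rtimes u(f)\otimes z$ is a limit of sums $\sum\widehat\alpha(\pi\rtimes u(h_if))(1\otimes z_i)$. So $\widehat\alpha$ is a non-degenerate coaction.
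\end{example}

\section{Duality}\label{sec-dual}

We begin with Imai--Takai duality.

\begin{theorem}\label{thm-IT}
Let $\alpha$ be an action of $G$ on a $C^*$-operator system or $C^*$-operator bimodule $\E$. There are canonical isomorphisms
\[
\E\rtimes^{\uu}G\rtimes\widehat G\cong\E\otimes\K
\qquad\text{and}\qquad
\E\rtimes^{\rr}G\rtimes\widehat G\cong\E\otimes\K
\]
which carry the double dual actions to $\alpha\otimes\Ad\rho$.
\end{theorem}

\begin{proof}
Let $(\pi,u)$ be the universal or the regular pair. Identify $\E$ with $\pi(\E)$, so that $\alpha=\Ad u$, and let $U=U_u$. By definition, the double crossed product has the components
\[
Z=\big[(E\otimes1)\,(u\otimes\lambda)(C_c(G))\,(1\otimes C_0(G))\big].
\]
By \eqref{eq-Fell}, \eqref{eq-K} and Lemma~\ref{lem-act},
\[
U^*ZU=\big[\tilde\alpha(E)\big(1\otimes\lambda(C_c(G))C_0(G)\big)\big]=[\tilde\alpha(E)(1\otimes\K)]=E\otimes\K .
\]
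One unitary serves for all components, so $\Ad U^*$ is an isomorphism of systems. By \eqref{eq-Fell} it carries $\Ad(1\otimes\rho_s)$ to $\Ad(u_s\otimes\rho_s)=\alpha_s\otimes\Ad\rho_s$.
\end{proof}

For Katayama duality, let $\delta$ be a coaction on $\E$. The identity representation of $\E\rtimes\widehat G$ and $1\otimes\rho$ form a covariant pair for $\widehat\delta$. Its integrated form is the canonical map
\[
\Phi(f)=\int f(s)(1\otimes\rho_s)\,ds,\qquad f\in C_c(G,E\rtimes\widehat G).
\]
Let $\E\rtimes\widehat G\rtimes^\mu G$ be the completion for the matrix norms $\|f\|_\mu=\|\Phi(f)\|$. Let $E_0\subseteq E$ be the closed span of the slices of $\Lambda(E)$.

\begin{theorem}\label{thm-Kat}
Let $\delta$ be a coaction of $G$ on a $C^*$-operator system or $C^*$-operator bimodule $\E$. Then
\[
\|\cdot\|_{\rr}\le\|\cdot\|_\mu\le\|\cdot\|_{\uu},
\]
and $\Phi$ extends to a morphism $\E\rtimes\widehat G\rtimes^{\uu}G\to\E\otimes\K$ whose range in the component $E\otimes\K$ has closure $E_0\otimes\K$. If $\delta$ is non-degenerate, then $E_0=E$, and $\Phi$ factors through a completely isometric isomorphism
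\[
\E\rtimes\widehat G\rtimes^{\mu}G\cong\E\otimes\K .
\]
\end{theorem}

\begin{proof}
By \eqref{eq-K}, the closure of the range of $\Phi$ is
\[
\big[\Lambda(E)\big(1\otimes C_0(G)\rho(C_c(G))\big)\big]=[\Lambda(E)(1\otimes\K)]\subseteq E\otimes\K .
\]
If $\delta$ is non-degenerate, this is $[\Lambda(E)(1\otimes\lambda(C^*(G)))(1\otimes\K)]=E\otimes\K$. In general it equals $[(1\otimes\K)\Lambda(E)]$, by Lemma~\ref{lem-comm} and because $1\otimes\rho$ commutes with $\Lambda(E)$. So it is a bimodule over $1\otimes\K$, and multiplying on both sides by rank-one operators gives
\begin{equation}\label{eq-range}
[\Lambda(E)(1\otimes\K)]=[(1\otimes\K)\Lambda(E)]=E_0\otimes\K .
\end{equation}

The inequality $\|f\|_\mu\le\|f\|_{\uu}$ is \eqref{eq-u}. For the other one let $U=U_\lambda$, and consider the complete contraction $\Theta=\Ad U_{23}^*\circ(\Lambda\otimes\id)$ on $E\otimes\K$. If $f(s)=h(s)\Lambda(x)(1\otimes\varphi)$ with $h\in C_c(G)$, then $\Phi(f)=\Lambda(x)(1\otimes\varphi\rho(h))$. Hence \eqref{eq-key} and \eqref{eq-Fell} give
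\[
\Theta(\Phi(f))=\Lambda(x)_{13}\,U_{23}^*\,(\varphi\rho(h))_3\,U_{23}
=\int f(s)_{13}\,(1\otimes\lambda_s\otimes\rho_s)\,ds .
\]
By linearity and $L^1$-continuity, the outer terms agree for all $f$. After exchanging the last two legs, the right-hand side is $\int f(s)(1\otimes\rho_s)\otimes\lambda_s\,ds$. Its norm is $\|f\|_{\rr}$ by \eqref{eq-r}. Thus $\|f\|_{\rr}\le\|\Phi(f)\|$, also for matrices $f$.
\end{proof}

For $C^*$-algebras, $\Theta$ is a spatial form of the familiar map from $A\otimes\K$ onto the reduced double crossed product, cf.\ \cite{EKQ}. For amenable groups no hypothesis on the coaction is needed, just as for $C^*$-algebras \cite{Lan,Kat}.

\begin{corollary}\label{cor-amen}
If $G$ is amenable, then $\Phi:\E\rtimes\widehat G\rtimes^{\uu}G\to\E\otimes\K$ is a completely isometric isomorphism for every coaction $\delta$.
\end{corollary}

\begin{proof}
By amenability there are vector states $\omega_i$ on $\B(L^2(G))$ with $\omega_i(\lambda_s)\to1$ uniformly on compact sets. For the universal pair $(\pi,u)$ of any action,
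\[
\pi\rtimes u(f)=\lim_i\,(\id\otimes\omega_i)\Big(\int\pi(f(s))u_s\otimes\lambda_s\,ds\Big),
\]
so $\|f\|_{\uu}\le\|f\|_{\rr}$ by \eqref{eq-r}. By Theorem~\ref{thm-Kat}, $\Phi$ is therefore a complete isometry onto $E_0\otimes\K$.

Let $x\in E$. Taking $u=w$ and $v=1_G$ in \eqref{eq-co} gives $\delta(\delta^{1_G}(x))=\delta(x)$, so $\delta^{1_G}(x)=x$. Choose $z\in C^*(G)$ with $1_G(z)=1$. The states $\omega_i\circ\lambda$ converge weak$^*$ to $1_G$, and $\delta(x)(1\otimes z)\in E\otimes C^*(G)$. Hence the elements $(\id\otimes\omega_i)\big(\Lambda(x)(1\otimes\lambda(z))\big)$ of $E_0$ converge in norm to $x$. Thus $E_0=E$.
\end{proof}

\section{Non-degeneracy and surjectivity}\label{sec-nondeg}

It remains to compare Theorem~\ref{thm-Kat} with \cite[Theorems 9.3 and 12.9]{AEN}, which list no non-degeneracy hypothesis and call $\Phi$ surjective. Realize $\E$ inside $C=C_u^*(\E)$. Being a representation, $\delta$ extends to a $*$-homomorphism $\delta_u$ on $C$. In \cite[Definition 8.5]{AEN}, non-degeneracy refers to the condition
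\begin{equation}\label{eq-hull}
[\delta_u(C)(1\otimes C^*(G))]=C\otimes C^*(G).
\end{equation}
Its relation to the condition of Definition~\ref{def-coact} is left open in \cite[Remark 8.6]{AEN}. For $C^*$-algebras, the equivalence of (1) and (2) below goes back to Katayama \cite{Kat}.

\begin{proposition}\label{prop-nondeg}
For a coaction $\delta$ on $\E$ the following are equivalent:
\begin{enumerate}
\item $\Phi$ has dense range in every component of $\E\otimes\K$;
\item $\delta$ is non-degenerate;
\item \eqref{eq-hull} holds, and $\delta$ is non-degenerate on $A$ (and $B$).
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). The unitary $U=U_w$ is a multiplier of $C^*(G)\otimes C_0(G)$, hence of $D=C^*(G)\otimes\K$. Apply $\delta\otimes\id$ to $E\otimes\K=[\Lambda(E)(1\otimes\K)]$ and multiply by $1\otimes D$. By \eqref{eq-key},
\[
[\delta(E)(1\otimes C^*(G))]\otimes\K=[U_{23}\Lambda(E)_{13}U_{23}^*(1\otimes D)]=U_{23}(E\otimes D)=E\otimes D .
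\]
Now slice the last leg.

(2)$\Rightarrow$(3). Let $\E=(A,X)$. Induction gives $[\delta(X)^n(1\otimes C^*(G))]=[X^n]\otimes C^*(G)$ for the $n$-fold products, and $X$ generates $C$.

(3)$\Rightarrow$(1). Let $\E=(A,X)$. We have $A_0=A$, so \eqref{eq-range} shows that $X_0$ is a self-adjoint $A$-bimodule containing $A$. It also gives $\Lambda(X)^n(1\otimes\K)\subseteq C^*(X_0)\otimes\K$ by induction. Together with \eqref{eq-hull} this yields $C^*(X_0)=C$.

Let $\psi_1,\psi_2$ be positive functionals on $C$ which agree on $X_0$, with GNS representations $(\pi_i,\xi_i)$. The compression $\sigma_i$ of $\pi_i|_X$ to $[\pi_i(A)\xi_i]$ is a representation of $(A,X)$. This subspace contains $\xi_i$, since $A$ contains an approximate unit of $C$. As $AX_0A\subseteq X_0$, the unitary $\pi_1(a)\xi_1\mapsto\pi_2(a)\xi_2$ intertwines $\sigma_1$ and $\sigma_2$ on $X_0$, and it sends $\xi_1$ to $\xi_2$. It then intertwines the $*$-representations of $C=C^*(X_0)$ which extend $\sigma_1$ and $\sigma_2$. So $\psi_1=\psi_2$ on $X$. By the Jordan decomposition and the Hahn--Banach theorem, $X_0=X$.

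For a bimodule, use $A+B$ and $A+B+V+V^*$ in place of $A$ and $X$ in the last two implications. Here (2) passes from $V$ to $V^*$: by \eqref{eq-range} we have $[\Lambda(V)^*(1\otimes\K)]=V^*\otimes\K$, and the proof of (1)$\Rightarrow$(2) applies to $V^*$.
\end{proof}

These conditions can fail, even if $G$ is discrete and \eqref{eq-hull} holds. The example rests on the coproduct of the Kazhdan projection of a minimally almost periodic group, which has been exploited for other purposes by Kyed and So{\l}tan \cite[Section 9]{KS} and by Han \cite{Han}.

\begin{example}\label{ex-T}
Let $G$ be an infinite, finitely generated, simple group with property (T); such groups exist by \cite{CR}. Finitely generated linear groups are residually finite by Malcev's theorem, so every finite-dimensional unitary representation of $G$ is trivial. Let $S$ be a finite symmetric generating set containing the identity, and put $h=|S|^{-1}\sum_{s\in S}w_s$. By property (T), $1$ is isolated in the spectrum of $h$, and $-1$ is not in the spectrum. The spectral projection $p\in C^*(G)$ at $1$ therefore satisfies $\|h-p\|<1$. In every representation, $p$ acts as the projection onto the invariant vectors. So $p\neq0$, $w_sp=p=pw_s$ and $\lambda(p)=0$.

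An invariant vector of $w\otimes w$ is a Hilbert--Schmidt operator $T$ intertwining $\overline w$ with $w$. The eigenspaces of $TT^*$ for non-zero eigenvalues are finite-dimensional and invariant, so they consist of fixed vectors. Hence the vector is fixed by $p\otimes1$, and by symmetry by $1\otimes p$. This proves
\[
\delta_G(p)=p\otimes p .
\]
Consequently $\delta_G$ restricts to a coaction $\delta$ on the $C^*$-operator system
\[
A=\spn\{1,p\},\qquad X=\spn\{p,\,w_s:s\in S\}.
\]
Since $\Lambda(p)=0$, we get $A_0=\C1\neq A$ and $X_0=\spn\{w_s:s\in S\}\neq X$. In fact $A\rtimes\widehat G=c_0(G)$, and $c_0(G)\rtimes G\cong\K$ is simple. So no completion of the double crossed product is isomorphic to $A\otimes\K=\K\oplus\K$.

Nevertheless \eqref{eq-hull} holds. Computing powers in $C=C_u^*(A,X)$, we have $h^n=p+(h-p)^n\to p$. So $C$ is densely spanned by the products $c$ of the elements $w_s\in X$, and each of these satisfies $\delta_u(c)=c\otimes w_g$ for some $g\in G$.
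\end{example}

\begin{remark}
The restriction $\delta|_A$ is a degenerate coaction on $\C^2$ whose normalization, the trivial coaction on $A/\ker\Lambda=\C$, is non-degenerate. Kaliszewski and Quigg \cite{KQ} asked whether this can happen. We have not found an earlier example.
\end{remark}

Finally, $\Phi$ need not have closed range.

\begin{example}\label{ex-free}
Let $G$ be the free group on $g_1,g_2,\dots$, and let $A=\C1$ and $X=[1,\lambda_{g_n},\lambda_{g_n}^*:n\geq1]$. The dual coaction $\lambda_s\mapsto\lambda_s\otimes w_s$ on $C_r^*(G)$ restricts to a non-degenerate coaction on $(A,X)$. By \eqref{eq-Fell}, $X\rtimes\widehat G$ lies in $U_\lambda(1\otimes\K)U_\lambda^*$. The $*$-homomorphism
\[
\pi:U_\lambda(1\otimes k)U_\lambda^*\mapsto U_w(1\otimes k)U_w^*
\]
sends $\lambda_s\otimes\lambda_s\varphi$ to $w_s\otimes\lambda_s\varphi$. So $(\pi,1\otimes\rho)$ is a covariant pair. Its integrated form $\Psi$ maps $X\rtimes\widehat G\rtimes^{\uu}G$ into $Y\otimes\K$, where $Y=[1,w_{g_n},w_{g_n}^*:n\geq1]$, and $\Phi=(\lambda\otimes\id)\circ\Psi$.

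If $\Phi$ were onto, slicing would give $\lambda(Y)=X$. However, finite sums satisfy
\[
\Big\|c+\sum(a_nw_{g_n}+b_nw_{g_n}^*)\Big\|\geq\sum|a_n|.
\]
To see this, choose unimodular $z_n$ with $a_nz_n=|a_n|$, apply the characters $g_n\mapsto\zeta z_n$ for $|\zeta|=1$, and take the coefficient of $\zeta$. Thus the elements of $\lambda(Y)$ have summable coefficients at the $g_n$. On the other hand, $\sum n^{-1}\lambda_{g_n}$ belongs to $X$, by the inequality $\|\sum a_n\lambda_{g_n}\|\le2(\sum|a_n|^2)^{1/2}$ of \cite[Lemma 1.4]{Haa}. Hence $\Phi$ is not onto.
\end{example}

\end{document}
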